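\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\begin{center}
\LARGE \bf
A short proof of the binomial bound\\ on the shape of a tridiagonal pair
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A,A^*$ be a tridiagonal pair over an arbitrary field, with diameter $d$
and shape $\{\rho_i\}_{i=0}^d$. A theorem of Nomura and Terwilliger states
that $\rho_i \leq \rho_0\binom{d}{i}$ for $0 \leq i \leq d$. We give a short,
elementary proof. Given an eigenvector of $A$, we consider the shortest
products of primitive idempotents that begin with an idempotent of index $0$
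and do not annihilate the vector. A telescoping inequality shows that the
index $d$ can occur in such a product only next to the index $0$. The bound
then follows from Pascal's rule.
\end{abstract}

\section{Introduction}

We work over an arbitrary field $\K$, and $V$ is a nonzero finite-dimensional
vector space over $\K$. Our subject is the following notion, due to Ito,
Tanabe, and Terwilliger.

\begin{definition}[{\cite[Definition 1.1]{ITT}}] \label{def:tdp}
Two linear transformations $A,A^*$ of $V$ form a {\em tridiagonal pair}
whenever (i)--(iv) hold below.
\begin{itemize}
\item[(i)] Both $A$ and $A^*$ are diagonalizable over $\K$.
\item[(ii)] The eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that,
with $V_{-1}=V_{d+1}=0$,
\begin{equation} \label{eq:t1}
 A^*V_i \subseteq V_{i-1}+V_i+V_{i+1} \qquad\qquad (0 \leq i \leq d).
\end{equation}
\item[(iii)] The eigenspaces of $A^*$ can be listed as
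$V^*_0,\ldots,V^*_\delta$ so that, with $V^*_{-1}=V^*_{\delta+1}=0$,
\begin{equation} \label{eq:t2}
 AV^*_i \subseteq V^*_{i-1}+V^*_i+V^*_{i+1} \qquad\qquad (0 \leq i \leq \delta).
\end{equation}
\item[(iv)] The only subspaces of $V$ invariant under both $A$ and $A^*$ are
$0$ and $V$.
\end{itemize}
The star is only a label and does not indicate an adjoint.
\end{definition}

Two basic facts are needed to state the theorem, and they are the only results
that its proof takes from the literature. For a tridiagonal pair as above,
$d=\delta$ \cite[Lemma 4.5]{ITT}, and $\dim V_i=\dim V^*_i$ for
$0 \leq i \leq d$ \cite[Corollary 5.7]{ITT}. Write $\rho_i=\dim V_i$. The
integer $d$ is the {\em diameter} of the pair, and $\{\rho_i\}_{i=0}^d$ is its
{\em shape}. Our purpose is to give a short proof of the following theorem.

\begin{theorem}[{Nomura and Terwilliger \cite[Theorem 1.3]{NT:shape}}]
\label{thm:main}
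For every tridiagonal pair over $\K$,
\[
  \rho_i \leq \rho_0\binom{d}{i} \qquad\qquad (0 \leq i \leq d).
\]
\end{theorem}

When $\K$ is algebraically closed one has $\rho_0=1$
\cite[Theorem 1.3]{NT:structure}, and the theorem becomes the following
statement, which was conjectured in \cite{ITT}.

\begin{corollary}[{\cite[Corollary 1.4]{NT:shape}}] \label{cor:main}
If $\K$ is algebraically closed, then $\rho_i \leq \binom{d}{i}$ for
$0 \leq i \leq d$.
\end{corollary}

We comment on earlier work. Ito and Terwilliger obtained Corollary
\ref{cor:main} for several families, which are distinguished by the form of
the eigenvalues and an associated parameter $q$. In characteristic $0$ they
treated $q$-geometric type \cite{IT:shape}, Krawtchouk type \cite{IT:Krawt},
and the case where $q$ is not a root of unity \cite{IT:aug}. They treated
$q$-Racah type in \cite{IT:qRacah}. The general case was settled in
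\cite{NT:shape}. Afterwards the pairs with $\rho_0=1$ were classified in
\cite{INT}, using results from \cite{NT:shape}, and Ito \cite{Ito} outlined a
construction of all tridiagonal pairs over $\mathbb{C}$ by tensor products.

The proof in \cite{NT:shape} is the only earlier proof of Theorem
\ref{thm:main} in full generality that we know of. It shows that an algebra
$T$ acting on $V$ is spanned by certain products of idempotents, called zigzag
words. Words of length four are handled by a case analysis in a fourfold
tensor product, with an induction on a piecewise defined weight. Longer words
require a structure theorem for zigzag words and a second induction. The
binomial coefficient then comes from a bijection.

We keep from \cite{NT:shape} the use of alternating products of idempotents
and the idea of looking at an extreme index. The products that we finally
select also have the same indices as those selected there; see Section
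\ref{sec:remarks}. However, we never rewrite one product in terms of others.
We only record which of the shortest products are nonzero on a given vector.
The new step is Lemma \ref{lem:key}, which treats all lengths at once and
permits an induction on $d$. This lemma and that induction take the place of
Sections 5--8 and Lemma 9.3 of \cite{NT:shape}.

Section \ref{sec:words} contains a lemma from linear algebra, and Section
\ref{sec:wide} contains the combinatorics. We combine them in Section
\ref{sec:proof}.

\section{Words in the primitive idempotents} \label{sec:words}

Let $A,A^*$ be as in Definition \ref{def:tdp}. For $0 \leq i \leq d$ let
$\theta_i$ be the eigenvalue of $A$ on $V_i$, and let $E_i$ be the projection
onto $V_i$ along the other eigenspaces of $A$. Define $\theta^*_i$ and $E^*_i$
in the same way from $A^*$. The maps $E_i$, $E^*_i$ are the {\em primitive
idempotents}. For a polynomial $f \in \K[\lambda]$ we have
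$f(A)=\sum_i f(\theta_i)E_i$ and $f(A^*)=\sum_i f(\theta^*_i)E^*_i$. Iterating
\eqref{eq:t1} and \eqref{eq:t2} gives
\begin{equation} \label{eq:band}
 E^*_h f(A) E^*_k=0, \qquad E_h f(A^*) E_k=0
 \qquad\qquad \text{if } \deg f<|h-k|.
\end{equation}

\begin{definition} \label{def:word}
For $n \geq 0$ and a sequence $x=(x_0,x_1,\ldots,x_n)$ with entries in
$\{0,1,\ldots,d\}$, the {\em word} $E_x$ is the product
\[
  E_x=\cdots E^*_{x_{n-3}}E_{x_{n-2}}E^*_{x_{n-1}}E_{x_n}.
\]
Its $n+1$ factors have indices $x_0,\ldots,x_n$ from left to right, and the
factor in position $j$ is starred exactly when $n-j$ is odd.
\end{definition}

The next lemma is a dual form of the interpolation step in
\cite[Lemma 3.4]{NT:structure} and \cite[Theorem 4.5]{NT:shape}. Its proof is
the familiar annihilator polynomial argument; compare \cite{Del}.

\begin{lemma} \label{lem:line}
Let $v \in V$ and $x=(x_0,\ldots,x_n)$ satisfy $E_xv \neq 0$, and let $0<j<n$.
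Among the sequences $y$ that agree with $x$ outside position $j$, including
$x$ itself, more than $|x_{j-1}-x_{j+1}|$ satisfy $E_yv \neq 0$.
\end{lemma}

\begin{proof}
Suppose that the factor in position $j$ is not starred; in the other case use
$A^*$ in place of $A$. Abbreviate $(h,r,k)=(x_{j-1},x_j,x_{j+1})$ and write
$E_x=XE^*_hE_rE^*_kY$, where $X$ and $Y$ collect the remaining factors. Put
\[
 u_i=XE^*_hE_iE^*_kYv \quad (0 \leq i \leq d), \qquad\qquad
 N=\{i \mid u_i \neq 0\}.
\]
Then $r \in N$. For $f=\prod_{i \in N \setminus \{r\}}(\lambda-\theta_i)$ we
have
\[
  XE^*_hf(A)E^*_kYv=\sum_{i \in N}f(\theta_i)u_i=f(\theta_r)u_r \neq 0,
\]
since the $\theta_i$ are distinct. Now \eqref{eq:band} gives
$|N|-1=\deg f \geq |h-k|$.
\end{proof}

\section{Wide sets of sequences} \label{sec:wide}

This section concerns integer sequences only. Throughout it, $d$ and $s$ are
integers with $0 \leq s \leq d$.

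\begin{definition} \label{def:wide}
Let $S$ be a nonempty set of integer sequences $x=(x_0,\ldots,x_n)$, all with
the same $n \geq 0$. We call $S$ {\em $(d,s)$-wide} whenever each $x \in S$
satisfies the following.
\begin{itemize}
\item[(i)] $x_0=0$, $x_n=s$, and $1 \leq x_j \leq d$ for $1 \leq j \leq n$.
\item[(ii)] For $0<j<n$, more than $|x_{j-1}-x_{j+1}|$ elements of $S$ agree
with $x$ outside position $j$.
\end{itemize}
\end{definition}

\begin{lemma} \label{lem:key}
Let $S$ be $(d,s)$-wide. Then $x_k<d$ for all $x \in S$ and $2 \leq k \leq n$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $k \geq 2$, and let $x$ be the
lexicographically least element of $S$ with $x_k=d$. Put $y_k=d$. Starting
from $x$, raise the entries in positions $k-1,k-2,\ldots,1$ in turn, each as
far as possible within $S$. That is, for $j=k-1,\ldots,1$ let $y_j$ be the
largest integer $i$ such that
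\begin{equation} \label{eq:line}
 (x_0,\ldots,x_{j-1},\,i,\,y_{j+1},\ldots,y_k,\,x_{k+1},\ldots,x_n) \in S.
\end{equation}
The value $i=x_j$ satisfies \eqref{eq:line}, since it gives the sequence
reached before this step. No smaller value does, by the choice of $x$. So all
solutions of \eqref{eq:line} lie in the interval $[x_j,y_j]$, and Definition
\ref{def:wide}(ii) yields $y_j-x_j \geq y_{j+1}-x_{j-1}$. In other words,
\[
  x_{j-1}+y_j \geq x_j+y_{j+1} \qquad\qquad (1 \leq j \leq k-1).
\]
Since $x_0=0$ and $x_{k-1} \geq 1$, we obtain the contradiction
\[
  d \geq x_0+y_1 \geq x_1+y_2 \geq \cdots \geq x_{k-1}+y_k > d. \qedhere
\]
\end{proof}

\begin{proposition} \label{prop:Z}
There is a set $Z(d,s)$ of at most $\binom{d}{s}$ sequences, each satisfying
Definition {\rm\ref{def:wide}(i)}, that meets every $(d,s)$-wide set.
\end{proposition}

\begin{proof}
We use induction on $d$. If $s=0$, then Definition \ref{def:wide}(i) forces
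$n=0$, and we take $Z(d,0)=\{(0)\}$. This covers $d=0$. For $1 \leq s \leq d$
define
\[
 Z(d,s)=Z(d-1,s) \,\cup\,
 \{(0,d-z_0,\ldots,d-z_m) \mid (z_0,\ldots,z_m) \in Z(d-1,d-s)\},
\]
where $Z(d-1,d)=\emptyset$. These sequences satisfy Definition
\ref{def:wide}(i), and their number is at most
\[
  \binom{d-1}{s}+\binom{d-1}{d-s}=\binom{d}{s}.
\]

Let $S$ be $(d,s)$-wide. If no element of $S$ has an entry $d$, then $S$ is
$(d-1,s)$-wide and meets $Z(d-1,s)$. Otherwise, by Lemma \ref{lem:key}, the
entry $d$ occurs in position $1$ and in no other position. Hence
\[
  S'=\{(d-x_1,\ldots,d-x_n) \mid x \in S,\ x_1=d\}
\]
is nonempty and satisfies Definition \ref{def:wide}(i) for the parameters
$(d-1,d-s)$. It inherits Definition \ref{def:wide}(ii) from $S$, because a
change in one of $x_2,\ldots,x_{n-1}$ leaves $x_1$ alone, and the reflection
$i \mapsto d-i$ preserves distances. Thus $S'$ meets $Z(d-1,d-s)$, and so $S$
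meets $Z(d,s)$.
\end{proof}

\begin{example}
For $d=3$ the words $E_x$ with $x \in Z(d,s)$ are as follows.
\[
\begin{array}{c|l}
 s & \text{words} \\ \hline
 0 & E_0 \\
 1 & E^*_0E_1, \quad E_0E^*_2E_1, \quad E_0E^*_3E_1 \\
 2 & E^*_0E_2, \quad E_0E^*_3E_2, \quad E^*_0E_3E^*_1E_2 \\
 3 & E^*_0E_3
\end{array}
\]
\end{example}

\section{The proof of Theorem \ref{thm:main}} \label{sec:proof}

We return to the tridiagonal pair $A,A^*$ and the notation of Section
\ref{sec:words}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $s$ with $0 \leq s \leq d$ and a nonzero $v \in V_s$. We show that
$E_xv \neq 0$ for some $x \in Z(d,s)$.

Multiplying a word on the left by a primitive idempotent gives a word or $0$.
Therefore the span of all the vectors $E_yv$ is invariant under $A$ and $A^*$.
It contains $E_sv=v$, so it equals $V$ by Definition \ref{def:tdp}(iv). In
particular $E_0E_yv \neq 0$ for some $y$. Consequently the set
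\[
  S=\{x \in \{0,1,\ldots,d\}^{n+1} \mid x_0=0,\ E_xv \neq 0\}
\]
is nonempty for some $n \geq 0$. Take the least such $n$.

Let $x \in S$. We have $x_n=s$ since $v \in V_s$. For $1 \leq j \leq n$ we
have $E_{(x_j,\ldots,x_n)}v \neq 0$, so $x_j \neq 0$ by the minimality of $n$.
Thus Definition \ref{def:wide}(i) holds, and Definition \ref{def:wide}(ii)
holds by Lemma \ref{lem:line}. So $S$ is $(d,s)$-wide, and it meets $Z(d,s)$
by Proposition \ref{prop:Z}, as required.

It follows that the linear map
\[
  V_s \to \bigoplus_{x \in Z(d,s)} E_xV, \qquad\qquad
  v \mapsto (E_xv)_{x \in Z(d,s)}
\]
is injective. There are at most $\binom{d}{s}$ summands. Each lies in $V_0$ or
$V^*_0$, because $x_0=0$, and so has dimension at most $\rho_0$. Hence
$\rho_s \leq \rho_0\binom{d}{s}$.
\end{proof}

\section{Remarks} \label{sec:remarks}

We close by comparing the sets $Z(d,s)$ with the earlier spanning sets.
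Unwinding the recursion in Proposition \ref{prop:Z} shows that $Z(d,s)$
consists of the sequences $(x_0,\ldots,x_n)$ with $x_n=s$ and
\[
  0=x_0<x_2<x_4<\cdots<x_5<x_3<x_1 \leq d.
\]
Read backwards, these are the index sequences of the nonredundant lifting words
of \cite[Section 9]{NT:shape}. The same pattern appeared earlier in
\cite{IT:shape}, in terms of raising and lowering maps. In those papers the
words are used to span a space of dimension $\rho_s$, whereas here they
separate the vectors of $V_s$. The proof above does not need this explicit
description.

The spanning theorem \cite[Theorem 8.1]{NT:shape} applies to words of any
length with arbitrary first and last factors, and it has other applications
\cite[Section 10]{NT:shape}. We have neither used nor reproved it. For the
bound on the shape it is enough to consider the shortest words that reach the
index $0$, and this restriction supplies the inequality $x_{k-1} \geq 1$ on
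which Lemma \ref{lem:key} depends.

\begin{thebibliography}{10}

\bibitem{Del}
P.~Delsarte,
An algebraic approach to the association schemes of coding theory,
Philips Res. Rep. Suppl. 10 (1973).

\bibitem{Ito}
T.~Ito,
The classification of TD-pairs,
RIMS K\^oky\^uroku 1926 (2014).

\bibitem{INT}
T.~Ito, K.~Nomura, P.~Terwilliger,
A classification of sharp tridiagonal pairs,
Linear Algebra Appl. 435 (2011) 1857--1884; arXiv:1001.1812.

\bibitem{ITT}
T.~Ito, K.~Tanabe, P.~Terwilliger,
Some algebra related to $P$- and $Q$-polynomial association schemes,
in: Codes and Association Schemes (Piscataway, NJ, 1999),
Amer. Math. Soc., Providence, RI, 2001, pp.~167--192.

\bibitem{IT:shape}
T.~Ito, P.~Terwilliger,
The shape of a tridiagonal pair,
J. Pure Appl. Algebra 188 (2004) 145--160; arXiv:math/0304244.

\bibitem{IT:Krawt}
T.~Ito, P.~Terwilliger,
Tridiagonal pairs of Krawtchouk type,
Linear Algebra Appl. 427 (2007) 218--233; arXiv:0706.1065.

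\bibitem{IT:qRacah}
T.~Ito, P.~Terwilliger,
Tridiagonal pairs of $q$-Racah type,
J. Algebra 322 (2009) 68--93; arXiv:0807.0271.

\bibitem{IT:aug}
T.~Ito, P.~Terwilliger,
The augmented tridiagonal algebra,
Kyushu J. Math. 64 (2010) 81--144.

\bibitem{NT:structure}
K.~Nomura, P.~Terwilliger,
The structure of a tridiagonal pair,
Linear Algebra Appl. 429 (2008) 1647--1662; arXiv:0802.1096.

\bibitem{NT:shape}
K.~Nomura, P.~Terwilliger,
On the shape of a tridiagonal pair,
Linear Algebra Appl. 432 (2010) 615--636; arXiv:0906.3838.

\end{thebibliography}

\end{document}
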